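\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont,fullpage,hyperref}

\newcommand{\SVect}{\mathbf{SVect}}
\newcommand{\tVect}{\mathbf{2Vect}}
\newcommand{\tSVect}{\mathbf{2SVect}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\tRep}{\mathbf{2Rep}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\PrV}{\mathbf{Pr}}
\newcommand{\one}{\mathds{1}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
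\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title[3+1d Symmetry Enriched Topological Order]{A Short Proof of the Classification of 3+1d Symmetry Enriched Topological Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of D\'ecoppet and Yu that fermionic (3+1)d topological orders with a finite symmetry $G$ are classified by a surjection $H\twoheadrightarrow G$ and a class in $\SH^4(\rB H)$. The classification without symmetry is not assumed. Its place is taken by an elementary observation: a character of a grading of a braided fusion 2-category defines an object of the sylleptic center.
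\end{abstract}

\maketitle

\section{Introduction}

The surface and line operators of a (3+1)d topological order form a nondegenerate braided fusion 2-category. Lan, Kong and Wen \cite{LKW,LW} argued that every such order is a finite gauge theory, by condensing its lines and claiming that nothing remains. Johnson-Freyd \cite{JF} turned this picture into a theorem. D\'ecoppet and Yu \cite{DY} then classified the topological orders enriched by a finite symmetry group $G$, or $G$-SETs.

The proof in \cite{DY} gauges the symmetry and applies \cite[Corollary V.4]{JF} to the result. Most of the difficulty lies in that corollary, and specifically in the claim that a topological order without lines has no surfaces. In \cite{JF} this is established within a general theory of dualizability and invertibility for fusion $n$-categories, which is built on the higher condensations of \cite{GJF}.

Our purpose is to show that none of this theory is needed. If there are no lines, the surfaces are graded by a finite abelian group. Rescaling the trivial syllepsis of the \emph{unit} surface by a nontrivial character of this group produces a new transparent surface. Nondegeneracy therefore forces the group to be trivial. The remainder of the classification is formal Morita theory.

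\subsection*{Notation}

We work over $\bC$. The unit of a monoidal 2-category $\fC$ is $\one$, and the objects of $\Omega\fC:=\End(\one)$ are called \emph{lines}. The odd line of $\SVect=\Omega\tSVect$ is $\Pi$. Supercohomology in degree four is $\SH^4(X):=[X,\rB^2\tSVect^\times]$, where $\tSVect^\times$ is the space of invertible objects.

A braided fusion 2-category $\fB$ is \emph{$\tSVect$-central}, or just \emph{central}, if it comes with a sylleptic 2-functor $\tSVect\to\cZ_{(2)}(\fB)$ to its sylleptic center. It is then \emph{nondegenerate} if this 2-functor is an equivalence. A \emph{fermionic $G$-SET} is a central $G$-crossed braided fusion 2-category $\fA=\boxplus_{g\in G}\fA_g$ (Definition \ref{def:crossed}) such that $\fA_e$ is nondegenerate and the grading is faithful, meaning that every $\fA_g$ is nonzero. As in \cite{DY}, full faithfulness of a braided 2-functor $\tRep(G)\to\fB$ refers to the induced functor $\Rep(G)\to\Omega\fB$.

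\subsection{Results}

We prove the classification of \cite{DY} in both of its forms, namely \cite[Proposition 4.4]{DY} and the version stated in the introduction there.

\begin{thm}[\cite{DY}]\label{thm:main}
Let $G$ be a finite group.
\begin{enumerate}
\item[(a)] Equivariantization is an equivalence of 3-categories from fermionic $G$-SETs to nondegenerate central braided fusion 2-categories $\fB$ with a fully faithful braided 2-functor $\tRep(G)\to\fB$.\footnote{Since objects have duals, all monoidal transformations and modifications are invertible. Both sides may therefore be treated as $(\infty,1)$-categories.}
\item[(b)] Equivalence classes of fermionic $G$-SETs correspond bijectively to isomorphism classes of triples $(H,p,\varpi)$, where $H$ is a finite group, $p:H\twoheadrightarrow G$ is a surjective homomorphism, and $\varpi\in\SH^4(\rB H)$.
\end{enumerate}
\end{thm}

An isomorphism of triples is an isomorphism $\phi:H'\to H$ with $p'=p\phi$ and $\varpi'=\phi^*\varpi$. The case $G=1$ recovers the classification of \cite[Corollary V.4]{JF}.

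The proof uses the basic properties of semisimple 2-categories \cite{DR}, the formal theory of algebras and modules \cite{HA}, and Deligne's theorem \cite{Del}. It uses no structure theory of fusion 3-categories and no $S$-matrix. It also needs no computation of Picard spaces and no obstruction theory: the class $\varpi$ is read off directly from a monoidal functor.

\begin{rem}
The new step is the proof of Proposition \ref{prop:nolines}. It is a categorified form of the familiar fact that a grading of a fusion category by $Q$ places $\Rep(Q)$ in its Drinfeld center \cite{GNN}.

The other ideas have precedents, although we prove everything we use from them. Condensing all the lines is the strategy of \cite{LKW,JF}, and it is carried out by de-equivariantization in \cite[\S3]{DY} for theories without local fermions. Propositions \ref{prop:deeq} and \ref{prop:nondeg} are versions of \cite[Theorem 3.2, Proposition 3.4]{DY}, which categorify results of \cite{DGNO}. Deriving the former from the Morita invariance of the center is the method of \cite{D,DY}. Lemma \ref{lem:affine} has 1-categorical prototypes in \cite{BN,FLP}, and is close to the description of crossed braided categories in \cite{JPR}. Lemma \ref{lem:invariants} is an ambidexterity argument in the style of \cite{HL}. Lemma \ref{lem:grouplike} and its proof are due to Johnson-Freyd and Yu \cite{JFY}.
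\end{rem}

\section{Preliminaries}

\subsection{Fusion 2-Categories and their Centers}\label{sub:fusion}

Consider linear 2-categories whose Hom-categories are additive and idempotent complete. We call one \emph{Cauchy complete} if it has finite direct sums and its separable monads split. The splitting of a separable monad on $x$ is a \emph{condensate} of $x$. A family of objects \emph{generates} if its closure under sums and condensates is everything. We use the following facts from \cite[\S1, Appendix A]{DR}.

\begin{enumerate}
\item[(F1)] The splitting of a separable monad is its Kleisli object, and is preserved by every linear 2-functor. A linear 2-functor between Cauchy complete 2-categories is an equivalence if it restricts to an equivalence between generating full sub-2-categories.
\item[(F2)] A Cauchy complete 2-category is finite semisimple if and only if it is generated by one object whose endomorphisms form a multifusion category. In that case, a simple object is a condensate of any object to which it is joined by a nonzero 1-morphism. The 2-category is the direct sum of its connected \emph{components}, each generated by any one of its simple objects.
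\end{enumerate}

An object of the \emph{sylleptic center} $\cZ_{(2)}(\fB)$ \cite{Cr} is an object $x\in\fB$ with 2-isomorphisms $v_y$ from $\id_{x\otimes y}$ to the double braiding, natural and multiplicative in $y\in\fB$. Its 1-morphisms are the 1-morphisms of $\fB$ that commute with the $v_y$, and its 2-morphisms are those of $\fB$. Multiplicativity fixes $v_\one$, and by naturality this fixes $v_y$ whenever $y$ is generated by $\one$. For such $y$ the condition on 1-morphisms is automatic for the same reason. Since $\tSVect$ is symmetric and generated by $\one$, we get $\cZ_{(2)}(\tSVect)=\tSVect$.

\subsection{Algebras and Modules}\label{sub:algebra}

Let $\cV_0$ be the $\infty$-category of small Cauchy complete 2-categories with the completed tensor product $\boxtimes$. It is presentably symmetric monoidal.\footnote{This holds for enriched categories by \cite{GH}, and Cauchy completion is an accessible localization. The localization is monoidal because 2-functors into a Cauchy complete 2-category again form a Cauchy complete 2-category.} Finite sums and products in $\cV_0$ agree. Let $\cV$ be the $\infty$-category of $\tSVect$-modules in $\cV_0$. Central braided 2-categories are the braided, that is $E_2$, algebras in $\cV$. We abbreviate $\Mod_\fB(\cV)$ to $\Mod(\fB)$.

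Let $\PrV$ be the $\infty$-category of presentable $\cV$-module categories and colimit-preserving $\cV$-linear functors. Its algebras will be called \emph{monoidal $\cV$-categories}. We use two formal facts from \cite[\S3.4.1, \S4.8.4, \S4.8.5]{HA}, enlarging the universe when the first is applied to $\cZ=\PrV$.

\begin{enumerate}
\item[(H1)] Let $\cZ$ be a cocomplete monoidal $\infty$-category whose product preserves colimits in each variable. Then $A\mapsto(\Mod_A(\cZ),A)$ embeds the algebras in $\cZ$ fully faithfully in pointed cocomplete $\cZ$-modules. Its right adjoint, where defined, is $(\cM,m)\mapsto\underline{\End}(m)$. The counit is an equivalence if and only if $\underline{\Hom}(m,-)$ is conservative, colimit-preserving and $\cZ$-linear. If $\cZ$ is braided (symmetric), the embedding is monoidal (symmetric monoidal), so the adjunction passes to algebras (commutative algebras). Moreover $\Mod_A(\cZ)\otimes_\cZ\cM\simeq\Mod_A(\cM)$.
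\item[(H2)] For a monoidal $\cV$-category $\cC$, the monoidal category $\Bimod(\cC)$ is that of colimit-preserving $\PrV$-linear endofunctors of $\Mod_\cC(\PrV)$. Its algebras are the monoidal functors $\cC\to\cD$. The modules over the corresponding monad are the $\cD$-modules.
\end{enumerate}

A \emph{Morita equivalence} is a $\PrV$-linear equivalence $\Mod_\cC(\PrV)\simeq\Mod_{\cC'}(\PrV)$. The \emph{Drinfeld center} $\cZ(\cC)$ is the braided category of endomorphisms of the unit of $\Bimod(\cC)$, so it is Morita invariant.

One can also form the Drinfeld center of a monoidal $\cV$-category $\cD$ over $\cV_0$ rather than $\cV$. We write $\fT(\cD)$ for the 2-category of endomorphisms of its unit. It receives a 2-functor from $\tSVect$, and is Morita invariant together with this 2-functor. Its objects are the $x\in\underline{\End}(\one_\cD)$ equipped with a half-braiding $x\otimes\id_d\simeq\id_d\otimes x$, coherently natural and multiplicative in $d\in\cD$. Likewise, its lines are the lines of $\underline{\End}(\one_\cD)$ equipped with a natural and multiplicative half-braiding.

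When $\cD=\Mod(\fB)$, the natural endomorphisms of $\id_\cD$ form the Drinfeld center of $\fB$. There $x\otimes\id$ and $\id\otimes x$ are the two lifts of $x\in\fB$ given by the braiding and its reverse, and identifying them means trivializing the double braiding. This is the standard identification (see \cite[\S IV.B]{JF})
\begin{equation}\label{eq:T}
\fT(\Mod(\fB))\simeq\cZ_{(2)}(\fB).
\end{equation}

\subsection{Crossed Braided Fusion 2-Categories}

Let $\cV_G$ be the monoidal $\cV$-category of $G$-graded objects of $\cV$. It is the group algebra of $G$ in $\PrV$.

\begin{defn}\label{def:crossed}
A \emph{central $G$-crossed braided fusion 2-category} is a braided algebra $\fA$ in $\cZ(\cV_G)$ whose underlying monoidal 2-category $\boxplus_g\fA_g$ is fusion.
\end{defn}

This is \cite[Definition 4.2]{DY}. Indeed, the finite semisimple objects of $\cZ(\cV_G)$ form $\mathbf{3SVect}\boxtimes\cZ(\mathbf{3Vect}_G)$, and the conditions ``rigid'' and ``strongly connected'' imposed there say that objects have duals and that the unit is simple.

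It is convenient to trade such algebras for monoidal functors. Call a map of $\cC$-bimodules $F:\cC\to\cM$ \emph{affine} if its right adjoint $F^R$ is conservative, preserves colimits, and satisfies both projection formulas, so that it is again a map of bimodules. For an algebra $A$ in $\cZ(\cC)$, put $\cC_A:=\Mod_A(\cC)$.

\begin{lem}\label{lem:affine}
The assignment $A\mapsto(\cC\to\cC_A)$ is an equivalence from braided algebras in $\cZ(\cC)$ to affine monoidal functors out of $\cC$. If a Morita equivalence between $\cC$ and $\cC'$ carries $A$ to $A'$, then $\cC_A$ and $\cC'_{A'}$ are Morita equivalent.
\end{lem}

\begin{proof}
Put $\cZ=\cZ(\cC)$. Applied to $\PrV$, the counit in (H1) is a monoidal functor $-\otimes_\cZ\cC:\Mod_\cZ(\PrV)\to\Bimod(\cC)$. Composing it with the embedding (H1) for $\cZ$ shows that $A\mapsto\cC_A$ is a monoidal functor from algebras in $\cZ$ to bimodules under $\cC$. Its right adjoint sends $F:\cC\to\cM$ to $\underline{\End}(F)\in\cZ$, which is $F^RF$ when $F$ is affine.

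The free module functor $\cC\to\cC_A$ is affine with monad $A$, so the unit of this adjunction is an equivalence. For affine $F$, the counit $\cC_{F^RF}\to\cM$ is an equivalence by the Barr--Beck theorem \cite[Theorem 4.7.3.5]{HA}. Thus our monoidal functor is fully faithful, with the affine maps as its image. Passing to algebras on both sides gives the first claim.

The construction depends only on the $\PrV$-linear monoidal category $\Bimod(\cC)$. By (H2), a Morita equivalence therefore identifies $\cC_A$ and $\cC'_{A'}$ as monads, and hence identifies their modules.
\end{proof}

For a braided algebra $\fA$ in $\cZ(\cV_G)$, we write $\cD(\fA):=\Mod_\fA(\cV_G)$ for the monoidal $\cV$-category of $G$-graded $\fA$-modules.

\section{Nondegenerate Braided Fusion 2-Categories}

\subsection{(De-)Equivariantization}

We write $X^G$ for the homotopy fixed points of a $G$-action.

\begin{lem}\label{lem:invariants}
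Let $\cW$ be $\cV_0$, $\cV$ or $\PrV$, with unit $1$. Then $X\mapsto X^G$ is a $\cW$-linear symmetric monoidal equivalence $\Fun(\rB G,\cW)\simeq\Mod_{1^G}(\cW)$.
\end{lem}

\begin{proof}
By (H1), we must show that $(-)^G$ is colimit-preserving, conservative and $\cW$-linear. For the first two properties we may forget the module structures on the objects of $\cW$.

Each such object has finite direct sums and colimits over $\rB G$, and these are preserved by all morphisms. For 2-categories this follows from (F1), because the colimit of a $G$-action on $x$ is the Kleisli object of the separable monad $\bigoplus_g g$ on $x$. The forgetful functor $U:X^G\to X$ has a $G$-invariant left adjoint $I$, natural in $X$, and
\begin{equation}\label{eq:IU}
UIx\simeq\bigoplus_{g\in G}gx,\qquad \Hom(Ix,Ix')\simeq\prod_{g\in G}\Hom(x,gx'),\qquad \colim_{\rB G}IUy\simeq y.
\end{equation}
The last equivalence can be checked after applying $U$, when $G$ freely permutes the summands of $UIUy\simeq\bigoplus_G Uy$.

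By \eqref{eq:IU}, the map $\Phi\mapsto\Phi I$ from functors $X^G\to Y$ to $G$-invariant functors $X\to Y$ has the inverse $F\mapsto\colim_{\rB G}FU(-)$. Hence $(-)^G$ is left adjoint to the trivial action functor, and preserves colimits.

Let $f:X\to X'$ be equivariant with $f^G$ an equivalence. The second formula in \eqref{eq:IU} shows that $f$ is fully faithful. The first shows that every object of $X'$ is a summand of one in the image of $f$. So $f$ is an equivalence.

Finally, both sides of $W\otimes X^G\to(W\otimes X)^G$ preserve colimits in $X$. The map is an equivalence for the induced objects $X=\bigoplus_GY$, and these generate under colimits.
\end{proof}

\begin{prop}\label{prop:deeq}
There is an equivalence $\fA\mapsto\fA^G$ from central $G$-crossed braided fusion 2-categories to central braided fusion 2-categories with a fully faithful braided 2-functor from $\tRep(G)$. Moreover, $\cZ_{(2)}(\fA^G)\simeq\fT(\cD(\fA))$ under $\tSVect$.
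\end{prop}

\begin{proof}
We have $\Mod_{\cV_G}(\PrV)=\Fun(\rB G,\PrV)$. Lemma \ref{lem:invariants} for $\PrV$ thus says that the $\cV_G$-module $\cV$ is a Morita equivalence between $\cV_G$ and $\Fun(\rB G,\cV)$. The other cases of the lemma identify the latter with $\Mod(\fR)$, where $\fR=\tSVect^G\simeq\tSVect\boxtimes\tRep(G)$.

A monoidal functor $\Mod(\fR)\to\cD$ is affine if and only if $\cV\to\cD$ is. This is because $\cV\to\Mod(\fR)$ is affine and the projection formulas can be tested on free modules. By (H1), these functors are exactly those induced by maps of braided algebras $\fR\to\fB$ in $\cV$. Lemma \ref{lem:affine} now matches braided algebras $\fA$ in $\cZ(\cV_G)$ with central braided 2-categories $\fB$ under $\tRep(G)$. It also shows that $\cD(\fA)$ is Morita equivalent to $\Mod(\fB)$, which gives the last claim by \eqref{eq:T}.

The forgetful functor $\cZ(\cV_G)\to\Fun(\rB G,\cV)$ is given by acting on the module $\cV$, where a graded object acts through the sum of its components. So it sends $\fA$ to the monoidal 2-category $\boxplus_g\fA_g$ with a $G$-action, and $\fB=\fA^G$ as a monoidal 2-category under $\fR$. It remains to match the three conditions in the definition of a fusion 2-category.

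\emph{Semisimplicity.} By \eqref{eq:IU}, both $I$ and $U$ take generators to generators. The monoidal category $\End(Ix)\simeq\bigoplus_g\Hom(x,gx)$ is $G$-graded with trivial component $\End(x)$. If it is multifusion, then so is $\End(x)$. Conversely, it is multifusion when $\fA$ is finite semisimple, since an equivariant 1-morphism has adjoints as soon as the underlying one does. By (F2), $\fA$ is finite semisimple if and only if $\fB$ is.

\emph{Duals.} An object $y\in\fB$ has duals if and only if $Uy$ does, and every object of $\fA$ is a summand of some $Uy$. So $\fA$ has duals if and only if $\fB$ does.

\emph{The unit.} Let $S$ be the $G$-module $\End(\id_\one)$ of $\fA$. For $W,W'\in\Rep(G)$ we have $\Hom_{\Omega\fB}(W,W')=\Hom_G(W,W'\otimes S)$. Thus $\Rep(G)\to\Omega\fB$ is fully faithful if and only if $S=\bC$, and in that case the unit of $\fB$ is simple too.
\end{proof}

\subsection{Gradings and Nondegeneracy}

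We now use twice the principle that a grading produces transparent operators, first for lines and then for surfaces.

\begin{prop}\label{prop:nondeg}
Let $\fA$ be a central $G$-crossed braided fusion 2-category. If the grading is faithful, then $\cD(\fA)\simeq\Mod(\fA_e)$. Furthermore, $\fA^G$ is nondegenerate if and only if the grading is faithful and $\fA_e$ is nondegenerate.
\end{prop}

\begin{proof}
For $x\neq0$ in $\fA$, the unit is a condensate of $x\otimes x^*$ by (F2). Hence products of nonzero objects are nonzero, and $N=\{g:\fA_g\neq0\}$ is a subgroup. It is normal because $G$ acts on the grading by conjugation.

Suppose that $N=G$. Extension of scalars is a fully faithful monoidal functor $\Mod(\fA_e)\to\cD(\fA)$ with right adjoint $M\mapsto M_e$. As in Dade's theorem on strongly graded rings, it is an equivalence once this adjoint is shown to be conservative. Let $f:M\to M'$ be a map of graded modules with $f_e$ an equivalence, and choose $0\neq x\in\fA_g$. Every $m\in M_g$ is a condensate of $x\otimes x^*\otimes m$. So the objects $x\otimes n$ with $n\in M_e$ generate $M_g$, and similarly for $M'$. The categories
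\[
\Hom(x\otimes n,x\otimes n')\simeq\Hom(x^*\otimes x\otimes n,n')
\]
are computed in degree $e$, so $f_g$ is an equivalence by (F1). This proves the first claim. Together with Proposition \ref{prop:deeq} and \eqref{eq:T}, it gives $\cZ_{(2)}(\fA^G)\simeq\cZ_{(2)}(\fA_e)$ under $\tSVect$.

Suppose instead that $N\neq G$. Every graded module is a sum of modules supported on cosets of $N$. So the monoidal category $\cD(\fA)=\bigoplus_q\cD_q$ is graded by $G/N$, and each $\cD_q$ is nonzero as it contains a shift of $\fA$. Let $(W,\rho)$ be a nontrivial representation of $G/N$. Give the line $W\otimes\id_\one$ the half-braiding that acts on $\cD_q$ by $\rho(q)$. This is natural, and it is multiplicative because $\rho$ is a homomorphism, so it defines a line of $\fT(\cD(\fA))$. If this line came from $\SVect$, it would come from an even vector space, since its underlying line is a multiple of $\id_\one$. Its half-braiding would then be trivial, which is false. Hence $\fA^G$ is degenerate.
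\end{proof}

\begin{lem}[\cite{JFY}]\label{lem:grouplike}
In a fusion 2-category $\fC$ with $\Omega\fC=\SVect$, every simple object is invertible.
\end{lem}

\begin{proof}
Let $x,y$ be simple, with evaluation $\epsilon:x^*\otimes x\to\one$ and coevaluation $\eta:\one\to y\otimes y^*$. Duality takes $\id_{x\otimes y}$ to $\eta\epsilon$. Writing $R$ for right adjoints, we get
\begin{equation}\label{eq:tube}
\End(\id_{x\otimes y})\cong\End(\eta\epsilon)\cong\Hom_{\Omega\fC}(\epsilon\epsilon^R,\eta^R\eta).
\end{equation}
For a line $f$ we similarly have $\Hom(f,\eta^R\eta)\cong\Hom(f\otimes\id_y,\id_y)$. This is $\bC$ for $f=\id_\one$. It vanishes for $f=\Pi$: the simple object $\Pi\otimes\id_y$ lifts to the Drinfeld center of $\End(y)$ with self-braiding $-1$, whereas every lift of $\id_y$ has self-braiding $1$. Thus $\eta^R\eta\cong\id_\one$, and symmetrically $\epsilon\epsilon^R\cong\id_\one$. By \eqref{eq:tube}, $x\otimes y$ is simple.

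In particular $x^*\otimes x$ and $x\otimes x^*$ are simple. They lie in the component of $\one$, which is $\tSVect$, and both simple objects of $\tSVect$ are invertible.
\end{proof}

\begin{prop}\label{prop:nolines}
A central braided fusion 2-category $\fC$ with $\Omega\fC=\SVect$ is nondegenerate if and only if $\fC=\tSVect$.
\end{prop}

\begin{proof}
We saw in \S\ref{sub:fusion} that $\tSVect$ is nondegenerate. For the converse, Lemma \ref{lem:grouplike} shows that the components of $\fC$ form a finite group $E$ which grades $\fC$. It is abelian because $\fC$ is braided.

Let $(\one,v)$ be the unit of $\cZ_{(2)}(\fC)$ and let $\chi:E\to\bC^\times$ be a character. For $y$ in the component $c\in E$, put
\[
v^\chi_y:=\chi(c)\,v_y .
\]
This is natural in $y$, since there are no nonzero 1-morphisms between different components. It is multiplicative, since $\chi$ is. So $(\one,v^\chi)$ is a nonzero object of $\cZ_{(2)}(\fC)$.

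If $\cZ_{(2)}(\fC)\simeq\tSVect$, there is a nonzero 1-morphism $f:(\one,v)\to(\one,v^\chi)$. The line $f$ belongs to $\SVect$, so by centrality it is also a 1-morphism $(\one,v)\to(\one,v)$. Comparing the two conditions at a simple $y$ in the component $c$ gives $(\chi(c)-1)\,\id_{f\otimes\id_y}=0$. As $y$ is invertible, $f\otimes\id_y\neq0$, and so $\chi(c)=1$. Thus $E$ has no nontrivial character. It follows that $E$ is trivial and $\fC=\tSVect$.
\end{proof}

\section{3+1d $G$-SETs}

\subsection{The Supercohomology Class}

For a finite group $H$, an \emph{$H$-marking} of a central braided fusion 2-category $\fB$ is a symmetric tensor functor $\iota:\Rep(H)\to\Omega\fB$ that induces an equivalence $\SVect\boxtimes\Rep(H)\simeq\Omega\fB$. Since $\tRep(H)$ is generated by its unit, symmetric tensor functors $\Rep(H)\to\Omega\fB$ are the same as braided 2-functors $\tRep(H)\to\fB$.

\begin{prop}\label{prop:marked}
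Equivalence classes of $H$-marked nondegenerate central braided fusion 2-categories are in bijection with $\SH^4(\rB H)$, compatibly with isomorphisms of $H$.
\end{prop}

\begin{proof}
Write $\fB=\fC^H$ as in Proposition \ref{prop:deeq}. Then $\Omega\fB=(\Omega\fC)^H$, and every line of $\fC$ is a summand of the image of a line of $\fB$. Hence $\iota$ is a marking if and only if $\Omega\fC=\SVect$. By Propositions \ref{prop:nondeg} and \ref{prop:nolines}, we must therefore classify the faithfully graded central $H$-crossed braided fusion 2-categories $\fC$ with $\fC_e=\tSVect$.

For these, $\cD(\fC)\simeq\Mod(\tSVect)=\cV$, and this identification is unique because $\cV$ is the initial monoidal $\cV$-category. By Lemma \ref{lem:affine}, braided algebras $\fC$ with $\cD(\fC)\simeq\cV$ are the same as affine monoidal functors $\cV_H\to\cV$. A monoidal functor $\cV_H\to\cV$ is a monoidal map $h\mapsto P_h$ from $H$ to the space $\cV^\times$ of invertible objects. It is always affine, with right adjoint $X\mapsto(P_h^{-1}\otimes X)_{h\in H}$. The corresponding algebra has $\fC_h=P_h^{-1}$, and its multiplication maps $\fC_h\otimes\fC_k\to\fC_{hk}$ are equivalences in $\cV$.

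If $\fC$ is fusion, each $\fC_h$ contains an invertible object by Lemma \ref{lem:grouplike}, so $P_h\simeq\tSVect$. Conversely, if every $P_h\simeq\tSVect$, then $\fC$ is finite semisimple and faithfully graded, and its simple objects are invertible, so it is fusion. We are left with monoidal maps from $H$ to the identity component $\rB\tSVect^\times$ of $\cV^\times$. These are the pointed maps
\[
\rB H\longrightarrow\rB^2\tSVect^\times .
\]
The target is simply connected, so their homotopy classes form $\SH^4(\rB H)$. No choices were made, so the bijection is compatible with isomorphisms of $H$.
\end{proof}

\subsection{The Classification}

We use Deligne's theorem \cite{Del} in the following form. Every symmetric fusion category is $\Rep(\widetilde H,z)$ for a finite group $\widetilde H$ and a central element $z$ with $z^2=1$. Its unique maximal Tannakian subcategory is $\Rep(\widetilde H/\langle z\rangle)$. Every symmetric tensor functor $\Rep(G)\to\Rep(H)$ is isomorphic to restriction $p^*$ along a homomorphism $p:H\to G$, unique up to conjugacy. The functor $p^*$ is fully faithful exactly when $p$ is surjective.

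\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is the combination of Propositions \ref{prop:deeq} and \ref{prop:nondeg}. For part (b), it remains to classify the pairs $(\fB,j)$ with $\fB$ nondegenerate and $j:\Rep(G)\to\Omega\fB$ a fully faithful symmetric tensor functor. To a triple $(H,p,\varpi)$ we assign the pair $(\fB,\iota p^*)$, where $(\fB,\iota)$ corresponds to $\varpi$ under Proposition \ref{prop:marked}. Isomorphic triples give equivalent pairs.

Given any pair $(\fB,j)$, write $\Omega\fB=\Rep(\widetilde H,z)$. The line $\Pi$ is a homomorphism $\widetilde H\to\{\pm1\}$ sending $z$ to $-1$. So $\widetilde H=H\times\langle z\rangle$, and the inclusion $\iota$ of the maximal Tannakian subcategory is an $H$-marking. The functor $j$ lands in this subcategory, so $j\cong\iota p^*$ for a surjection $p$. Thus every pair comes from a triple.

Finally, suppose that $(H,p,\varpi)$ and $(H',p',\varpi')$ give equivalent pairs. The equivalence preserves maximal Tannakian subcategories, so it restricts to $\phi^*:\Rep(H)\to\Rep(H')$ for an isomorphism $\phi:H'\to H$, and $p\phi$ is conjugate to $p'$. Since $p$ is surjective, we can arrange that $p\phi=p'$ by composing $\phi$ with an inner automorphism. This does not change the isomorphism class of the functor $\phi^*$. Proposition \ref{prop:marked} then gives $\varpi'=\phi^*\varpi$, so the triples are isomorphic.
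\end{proof}

\begin{rem}
The same proof works with $\tVect$ in place of $\tSVect$, provided that the lines are assumed to form a Tannakian category. This condition is preserved in both directions by equivariantization. As $\rB^2\tVect^\times=\rB^4\bC^\times$, the $G$-SETs whose lines are all bosons are classified by surjections $H\twoheadrightarrow G$ with a class in $\mathrm{H}^4(\rB H;\bC^\times)$. For $G=1$ this is the classification of \cite{LKW,JF}. The further results of \cite{DY} on emergent fermions and on anomalies are separate from Theorem \ref{thm:main}, and we do not treat them here.
\end{rem}

\end{document}
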